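\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\bE{{\mathbb E}}
\def\cL{{\mathcal L}}
\def\su{{\mathsf u}}
\def\sv{{\mathsf v}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title[A transport equation in Spectral Gravity]{A transport equation for the spectral action on Robertson--Walker cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Fathizadeh, Kafkoulis and Marcolli for the full expansion of the spectral action on Robertson--Walker spacetimes in terms of Bell polynomials and Brownian bridge integrals. The proof rests on one transport equation, solved in polynomials. This equation bounds the remainder, gives a closed formula for every coefficient without any probability, and evaluates the Brownian bridge integrals as sums of positive rational numbers. We also discuss the application to multifractal cosmologies.
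\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral action of Chamseddine and Connes \cite{CCact} derives a theory of gravity from the spectrum of a Dirac operator $D$. Its expansion at high energy is determined by the heat coefficients of $D^2$. These grow quickly in complexity, and one would like to know all of them at least for the metrics used in cosmology.

\smallskip

For the Robertson--Walker metrics $dt^2+a(t)^2d\sigma^2$, Chamseddine and Connes \cite{CC} reduced $D^2$ to a family of one-dimensional Schr\"odinger operators. They computed the coefficients up to $a_{10}$ with the Feynman--Kac formula, and conjectured a rationality property that was proved in \cite{FGK}. Fathizadeh, Kafkoulis and Marcolli \cite{FKM} then found a formula for every coefficient. This is their main theorem, given in Theorem~3.2, Proposition~3.3 and Theorem~4.15 of \cite{FKM} (we follow the numbering of the arXiv version).

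\smallskip

Their proof, the only one we know, expands the Feynman--Kac integral as a formal series and regroups a multiple sum into Bell polynomials. A separate chain of lemmas then evaluates the Brownian bridge integrals. It extracts moments from a characteristic function and integrates them over simplices, monomial by monomial, ending in alternating sums indexed by integer matrices.

\smallskip

Here we replace the Feynman--Kac expansion and that chain of lemmas by the inversion of a single operator on polynomials,
\[
T=s\partial_s+y\partial_y-s\partial_y^2 .
\]
This operator is triangular on monomials, so its inverse can be written down at once. If the eigenvalue of the Dirac operator on $S^3$ is given weight $-1$, the resulting parametrix is uniform in that eigenvalue, and we can sum over the spectrum of $S^3$. This gives a closed formula for all the coefficients (Theorem~\ref{closed}), along with a remainder estimate, which is not supplied in \cite{FKM}. The Brownian bridge is needed only to put the answer in the form stated there (Theorem~\ref{main}). No result of \cite{FKM} is assumed.

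\smallskip

The ingredients are classical. The transport equation goes back to Hadamard and to Minakshisundaram and Pleijel \cite{MP}. For a fixed one-dimensional potential, its solution as a sum over paths, our \eqref{paths}, is due to Avramidi and Schimming \cite[\S 3]{AS}. Lemma~\ref{bridge} is a polynomial version of Kac's moment computation \cite{Kac}. The use of Poisson summation comes from \cite{CC}, while the variables $A,B,u_n,v_n$ and the Gaussian integral \eqref{gauss} come from \cite{FKM}. Related methods for scalar Laplacians on warped products are found in \cite{FK,Av}. Our contribution is to run the transport equation uniformly over the modes and to derive the whole theorem from it.

\smallskip

The last section treats the application to sphere packings, \cite[Theorem~6.2]{FKM}, and is not needed for the main theorem. We obtain all the terms of that expansion under the hypotheses of \cite{FKM}. To bound its remainder we add a growth condition, and we show that for general sequences of radii some such condition is necessary.

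\section{The heat kernel of a Robertson--Walker metric}

We recall the two standard facts about $D$ that will be used.

\subsection{Heat densities}

Let $a$ be any smooth positive function, and let $D$ be the Dirac operator of $dt^2+a(t)^2d\sigma^2$ on $\R\times S^3$. Let $K(\tau,t)$ be the integral, over the spatial section at time $t$, of the pointwise trace of the kernel of $e^{-\tau^2D^2}$ on the diagonal.

On a complete spin manifold this pointwise trace has an asymptotic expansion as $\tau\to0^+$. The expansion is uniform on compact sets, can be differentiated in $\tau$, and has coefficients that depend only on the germ of the metric. See \cite[Theorem~2.30]{BGV} for closed manifolds; the complete case reduces to this by finite propagation speed \cite{CGT}. Therefore, once we show for each $t$ that
\begin{equation}\label{density}
K(\tau,t)\sim\sum_{M\ge0}\tau^{2M-4}a_{2M}(t),
\end{equation}
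we also have
\begin{equation}\label{trace}
\Tr\big(\chi\, e^{-\tau^2D^2}\big)\sim\sum_{M\ge0}\tau^{2M-4}\int\chi(t)\,a_{2M}(t)\,dt
\end{equation}
for every compactly supported cutoff $\chi(t)$. When the spacetime is closed, as for $S^4$, we can take $\chi=1$. By locality, in proving \eqref{density} we may and do assume that $a$ is constant outside a compact set.

\subsection{Separation of variables}

Put $A=1/a$ and $B=A^2$. By \cite[\S 3]{CC}, multiplication by $a^{3/2}$ and expansion in eigenspinors of $S^3$ turn $D^2$ into the direct sum of the operators
\[
H_x=-\frac{d^2}{dt^2}+x^2B(t)+xA'(t),\qquad x\in\Z+\tfrac12,
\]
on $L^2(\R,dt)$, with multiplicities $2(x^2-\frac14)$. Thus
\begin{equation}\label{modes}
K(\tau,t)=\sum_{x\in\Z+1/2}2\big(x^2-\tfrac14\big)\,e^{-\tau^2H_x}(t,t).
\end{equation}
From now on $t$ is fixed. When $a,A,B$ or their derivatives appear without an argument, they are evaluated at $t$. We write $s=\tau^2$ and $\xi=\tau x$.

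\section{The transport equation and the full expansion}

In this section we compute all the coefficients in \eqref{density}.

\subsection{A polynomial solution}

We use the coordinate $y$ centered at $t$, so that $H_x=-\partial_y^2+x^2B+R(y)$ with
\[
R(y)=x^2\big(B(t+y)-B\big)+xA'(t+y).
\]
Let $\widehat R(y)=\sum_{\ell\geq0} R_\ell\, y^\ell$ be the Taylor series of $R$. Explicitly, $R_0=xA'$ and $R_\ell=(x^2B^{(\ell)}+xA^{(\ell+1)})/\ell!$ for $\ell\ge1$.

Let $g_s(y)=(4\pi s)^{-1/2}e^{-y^2/4s}$. For any smooth function $\phi(s,y)$, the product rule gives
\begin{equation}\label{conj}
(\partial_s-\partial_y^2)(g_s\phi)=s^{-1}g_s\,T\phi,\qquad T=\Theta-s\partial_y^2,\quad \Theta=s\partial_s+y\partial_y .
\end{equation}
Now $\Theta$ multiplies $s^ny^d$ by $n+d$, and $s\partial_y^2$ lowers the degree in $y$. So $T$ is invertible on polynomials divisible by $s$, with
\begin{equation}\label{inverse}
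T^{-1}=\sum_{k\ge0}(\Theta^{-1}s\partial_y^2)^k\,\Theta^{-1}.
\end{equation}

Give $s,y,x$ the weights $2,1,-1$. Then $T$ preserves weight, and $s\widehat R=\sum_{j\ge1}r_j$, where
\[
r_j=\frac{B^{(j)}}{j!}\,sx^2y^j+\frac{A^{(j)}}{(j-1)!}\,sxy^{j-1}
\]
has weight $j$. Define polynomials $\phi_j(s,x,y)$ of weight $j$ by
\begin{equation}\label{rec}
\phi_0=1,\qquad \phi_j=-T^{-1}\sum_{i=1}^j r_i\,\phi_{j-i}.
\end{equation}
Their formal sum $\phi=\sum_j\phi_j$ solves the transport equation $(T+s\widehat R)\phi=0$. By homogeneity,
\[
\phi_j|_{y=0}=\tau^jP_j(\xi)
\]
for a polynomial $P_j$ with the same parity as $j$.

The solution is explicit. The equation reads $\phi=1+\Theta^{-1}s(\partial_y^2-\widehat R)\phi$, and the operator on the right sends $s^{i-1}y^d$ to $\sum_{d'}\omega(d,d')\,s^iy^{d'}/(i+d')$, where
\[
\omega(d,d-2)=d(d-1),\qquad \omega(d,d+\ell)=-R_\ell\quad(\ell\ge0),
\]
and $\omega=0$ otherwise. Iterating, we get $\phi|_{y=0}=\sum_{n\ge0} h_n(x)s^n$ with
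\begin{equation}\label{paths}
h_n(x)=\sum_{\substack{d_0,\dots,d_n\ge0\\ d_0=d_n=0}}\ \prod_{i=1}^n\frac{\omega(d_{i-1},d_i)}{i+d_i}.
\end{equation}
The sum is finite, since a path descends by at most two at each step. We set $h_{-1}=0$.

\subsection{The remainder}

The same weights measure the size of the error.

\begin{lem}\label{remainder}
Let $0<c<\inf_\R B$ and $J\ge2$. Uniformly for $x\in\R$ and $0<\tau\le1$,
\[
2\sqrt\pi\,\tau\,e^{-\tau^2H_x}(t,t)=e^{-B\xi^2}\sum_{j<J}\tau^jP_j(\xi)+O\big(\tau^Je^{-c\xi^2}\big).
\]
\end{lem}

\begin{proof}
Let $\psi=g_s\,e^{-sx^2B}\sum_{j<J}\phi_j$. By \eqref{conj} and \eqref{rec},
\[
\varepsilon:=(\partial_s+H_x)\psi=s^{-1}g_s\,e^{-sx^2B}\sum_{j<J}\Big(sR-\sum_{1\le i<J-j}r_i\Big)\phi_j .
\]
All derivatives of $A$ and $B$ are bounded. By Taylor's theorem, the bracket is $O(sx^2|y|^{J-j}+s|x||y|^{J-j-1})$ for all real $y$. Since $\phi_j$ has weight $j$, each summand is at most $\tau^J$ times a polynomial in $|y|/\tau$ and $|\xi|$. The two Gaussian factors absorb this polynomial, so
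\[
\sup_y|\varepsilon(s,y)|\le C s^{(J-3)/2}e^{-csx^2}.
\]
The potential of $H_x$ is at least $cx^2-C$. By the maximum principle, $e^{-sH_x}$ has norm $O(e^{-csx^2})$ on $L^\infty$ for $s\le1$. Finally, $\psi(s,\cdot)\to\delta_0$ as $s\to0$, because $\|g_s\phi_j\|_{L^1}=O(\tau^j)$ for fixed $x$. Duhamel's formula now gives
\[
\big|\psi(s,0)-e^{-sH_x}(t,t)\big|\le\int_0^s\big\|e^{-(s-r)H_x}\varepsilon(r,\cdot)\big\|_\infty\,dr=O\big(\tau^{J-1}e^{-c\xi^2}\big).\qedhere
\]
\end{proof}

\subsection{A closed formula for the coefficients}

We write $[x^k]$ for the coefficient of $x^k$, and $(\frac12)_m=\frac12\cdot\frac32\cdots(m-\frac12)$, with $(\frac12)_0=1$.

\begin{thm}\label{closed}
The expansion \eqref{density} holds, and its coefficients are the finite sums
\[
a_{2M}(t)=\sum_{m\ge0}\big(\tfrac12\big)_m\,a^{2m+1}\,[x^{2m}]\Big(\big(x^2-\tfrac14\big)\,h_{m+M-1}(x)\Big).
\]
\end{thm}

\begin{proof}
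Insert Lemma~\ref{remainder} in \eqref{modes}. Then $\tau^4K$ becomes a Riemann sum of mesh $\tau$ in the variable $\xi$, and the error terms add up to $O(\tau^J)$. By Poisson summation, such a Riemann sum of a Schwartz function differs from its integral by $O(\tau^N)$ for every $N$. Hence, integrating term by term,
\begin{equation}\label{master}
\tau^4K(\tau,t)\sim\frac1{\sqrt\pi}\int_\R\Big(\xi^2-\frac{\tau^2}4\Big)\,e^{-B\xi^2}\sum_{j\ge0}\tau^jP_j(\xi)\,d\xi .
\end{equation}
The terms with $j$ odd vanish by parity. Since $P_j(\xi)=\sum_n\xi^{2n-j}[x^{2n-j}]h_n$, the formula follows from $\pi^{-1/2}\int_\R\xi^{2m}e^{-B\xi^2}d\xi=(\frac12)_m\,a^{2m+1}$.
\end{proof}

\begin{ex}\label{a2}
We have $P_0=1$ and $P_2=(\frac12A'^2-\frac16B'')\xi^2+\frac1{12}B'^2\xi^4$. So $a_0=a^3/2$ and
\[
a_2=\Big(\frac38A'^2-\frac18B''\Big)a^5+\frac5{32}B'^2a^7-\frac a4=\frac a4\big(aa''+a'^2-1\big),
\]
in agreement with \cite{CC}.
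\end{ex}

\begin{rem}
The rationality theorem of \cite{FGK} follows as well. Both $a^{j+2}B^{(j)}$ and $a^{j+1}A^{(j)}$ are integer polynomials in $a,a',\dots,a^{(j)}$. By \eqref{rec}, $a^jP_j(a\eta)$ is a rational polynomial in these variables and $\eta$. Substituting $\xi=a\eta$ in \eqref{master} shows that $a^{2M-3}a_{2M}$ is a rational polynomial in $a,a',\dots,a^{(2M)}$.
\end{rem}

\section{Brownian bridge integrals and Bell polynomials}

We now rewrite \eqref{master} in the form given in \cite{FKM}.

\subsection{The bridge integrals}

Let $\alpha$ be the standard Brownian bridge on $[0,1]$, and write $\bE=\int\cdot\,D[\alpha]$. Let $\Delta^k=\{0\le\theta_1\le\dots\le\theta_k\le1\}$. For a word $\ell=(\ell_1,\dots,\ell_k)$ of non-negative integers with sum $|\ell|$, put
\[
I(\ell)=\int_{\Delta^k}\bE\big[\alpha(\theta_1)^{\ell_1}\cdots\alpha(\theta_k)^{\ell_k}\big]\,d\theta .
\]

\begin{lem}\label{bridge}
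We have $(T^{-1}sy^{\ell_k})\cdots(T^{-1}sy^{\ell_1})1\,\big|_{y=0}=s^k(2s)^{|\ell|/2}I(\ell)$.
\end{lem}

\begin{proof}
Let $\varphi(s,y)$ be a polynomial. By \eqref{conj}, the function $g_sT^{-1}(s\varphi)$ solves the heat equation with source $g_s\varphi$. It tends to $0$ in $L^1$ as $s\to0$, so it equals $\int_0^sg_{s-r}*(g_r\varphi(r,\cdot))\,dr$. Applying this $k$ times, the left side of the lemma becomes
\[
\int_{0<s_1<\dots<s_k<s}\int_{\R^k}y_1^{\ell_1}\cdots y_k^{\ell_k}\,
\frac{g_{s_1}(y_1)\,g_{s_2-s_1}(y_2-y_1)\cdots g_{s-s_k}(y_k)}{g_s(0)}\,dy\,ds_1\cdots ds_k .
\]
The bridge is Brownian motion conditioned to return to $0$, so the fraction is the joint density of the variables $\sqrt{2s}\,\alpha(s_i/s)$. Put $s_i=s\theta_i$.
\end{proof}

Together with \eqref{inverse}, the lemma evaluates every bridge integral:
\begin{equation}\label{value}
I(\ell)=2^{-|\ell|/2}\sum_{d}\ \prod_{i=1}^n\frac1{i+d_i}\prod_{i:\,d_i<d_{i-1}}d_{i-1}(d_{i-1}-1).
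\end{equation}
The sum is over the paths $d_0,\dots,d_n\ge0$ from $0$ to $0$ whose non-negative steps are $\ell_1,\dots,\ell_k$, in this order, and whose other steps equal $-2$. For instance, $I(2)=\frac12\cdot\frac13\cdot\frac22=\frac16$.

\subsection{The expansion in Bell polynomials}

Following \cite{FKM}, let
\[
X_n=\int_0^1\alpha(\theta)^nd\theta,\qquad u_n=2^{n/2}B^{(n)}X_n,\qquad v_n=2^{n/2}A^{(n+1)}X_n .
\]
Form the series $\su=\sum_{n\geq0} u_n\tau^n/n!$ and $\sv=\sum_{n\geq0} v_n\tau^n/n!$; the variables $U,V$ of \cite{FKM} are $\tau^2\su$ and $\tau^2\sv$. For $r\in\R$ and integers $m\ge0$, define $C_j^{(r,m)}$ by
\begin{equation}\label{defC}
e^{\tau^2\sv^2/4\su}\,\su^r\,\sv^m=\sum_{j\ge0}C^{(r,m)}_j\tau^j,
\end{equation}
and put $C_{-2}^{(r,m)}=0$. The partial Bell polynomials $B_{\beta,k}$ are given by
\begin{equation}\label{bell}
\frac1{k!}\Big(\sum_{i\ge1}z_i\frac{\tau^i}{i!}\Big)^k=\sum_{\beta\ge0}B_{\beta,k}(z_1,z_2,\dots)\frac{\tau^\beta}{\beta!}.
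\end{equation}
For a finitely supported sequence $\nu=(\nu_1,\nu_2,\dots)$ of non-negative integers, let $S(\nu)$ be the sum of $I(\ell)$ over the words in positive integers that contain each letter $i$ exactly $\nu_i$ times. These words are the terms of the shuffle product $(1,\dots,1)\sqcup\!\sqcup(2,\dots,2)\sqcup\!\sqcup\cdots$ used in \cite{FKM}.

\begin{thm}[Fathizadeh--Kafkoulis--Marcolli]\label{main}
For every smooth positive scaling factor, the expansions \eqref{density} and \eqref{trace} hold with
\begin{equation}\label{formula}
a_{2M}(t)=\bE\Big[\frac12C^{(-3/2,0)}_{2M}+\frac14\Big(C^{(-5/2,2)}_{2M-2}-C^{(-1/2,0)}_{2M-2}\Big)\Big].
\end{equation}
Write
\[
c_{n,k,p}=\frac{k!\,p!}{4^n\,n!}\binom{r-n}{k}\binom{2n+m}{p}B^{r-n-k}(A')^{2n+m-p},
\]
read as $0$ if $p>2n+m$. Then
\begin{equation}\label{Cbell}
C^{(r,m)}_{2M}=\sum_{2n+\beta+\gamma=2M}\ \sum_{k\le\beta,\ p\le\gamma}c_{n,k,p}\,
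\frac{B_{\beta,k}(u_1,u_2,\dots)}{\beta!}\,\frac{B_{\gamma,p}(v_1,v_2,\dots)}{\gamma!},
\end{equation}
with all indices non-negative, and
\begin{equation}\label{Cmean}
\bE\,C^{(r,m)}_{2M}=\sum_{n,\lambda,\mu}2^{M-n}c_{n,|\lambda|,|\mu|}\,S(\lambda+\mu)
\prod_{i\ge1}\binom{\lambda_i+\mu_i}{\lambda_i}\Big(\frac{B^{(i)}}{i!}\Big)^{\lambda_i}\Big(\frac{A^{(i+1)}}{i!}\Big)^{\mu_i}.
\end{equation}
The last sum is over $n\ge0$ and sequences $\lambda,\mu$ of non-negative integers with $2n+\sum_i i(\lambda_i+\mu_i)=2M$, and $|\lambda|=\sum_i\lambda_i$.
\end{thm}

\begin{proof}
By \eqref{rec}, $\phi=\sum_k(-T^{-1}s\widehat R)^k1$. Apply Lemma~\ref{bridge} to each monomial. The resulting integrand is symmetric in the $\theta_i$, so
\begin{align*}
\sum_j\tau^jP_j(\xi)&=\sum_k(-s)^k\,\bE\int_{\Delta^k}\prod_{i=1}^k\widehat R\big(\sqrt{2s}\,\alpha(\theta_i)\big)\,d\theta\\
&=\bE\exp\Big(-s\int_0^1\widehat R\big(\sqrt{2s}\,\alpha(\theta)\big)\,d\theta\Big)
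=\bE\,e^{-\xi^2(\su-B)-\tau\xi\sv}.
\end{align*}
This is an identity of formal series in $\tau$. Each coefficient under $\bE$ is a polynomial in $\xi$ and the $X_n$, so no question of convergence arises. For real $u>0$ and $v$ we have
\begin{equation}\label{gauss}
\frac1{\sqrt\pi}\int_\R\Big(\xi^2-\frac{\tau^2}4\Big)e^{-\xi^2u-\tau\xi v}d\xi
=e^{\tau^2v^2/4u}\Big(\frac{1}{2u^{3/2}}+\frac{\tau^2v^2}{4u^{5/2}}-\frac{\tau^2}{4u^{1/2}}\Big).
\end{equation}
We may differentiate under the integral sign, so \eqref{gauss} also holds for the formal series $\su,\sv$, where $u_0=B>0$. Substituting in \eqref{master} gives \eqref{formula}.

The left side of \eqref{defC} is $\sum_n\tau^{2n}\su^{r-n}\sv^{2n+m}/(4^nn!)$. Expand the two powers around $u_0=B$ and $v_0=A'$ by the binomial theorem. Then \eqref{bell} gives \eqref{Cbell}.

Finally, by the multinomial theorem, $B_{\beta,k}(z)/\beta!$ is the sum of the products $\prod_i(z_i/i!)^{\lambda_i}/\lambda_i!$ over $|\lambda|=k$ and $\sum_i i\lambda_i=\beta$. Cutting the cube $[0,1]^{|\nu|}$ into simplices gives $\bE\prod_iX_i^{\nu_i}=S(\nu)\prod_i\nu_i!$. Taking the expectation of \eqref{Cbell} and using this with $\nu=\lambda+\mu$ gives \eqref{Cmean}.
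\end{proof}

\begin{rem}
Substituting \eqref{Cmean} in \eqref{formula} gives Theorem~4.15 of \cite{FKM}, and \eqref{value} evaluates all the integrals in it. One misprint should be noted. The factor $2^{M-n}$ in the second sum of that theorem should be $2^{M-1-n}$, as the term $-a/4$ in Example~\ref{a2} confirms.
\end{rem}

\section{Sphere packings and multifractal cosmologies}

We end with the application to the packings studied in \cite{BM,FKM}. As in \cite{FKM}, the tool is the Mellin transform; see \cite{FGD}.

\subsection{The expansion on a packing}

Let $f(\tau)=\Tr e^{-\tau^2D^2}$. The statement in \cite{FKM} presupposes that this trace is finite and has the expansion $\sum_Mb_M\tau^{2M-4}$, with $b_M=\int a_{2M}(t)\,dt$. We assume this, with termwise differentiation allowed; it holds on any closed spacetime. We also assume $\ker D=0$, since otherwise the trace on an infinite packing diverges.

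Let $\cL=(\rho_k)$ be the radii of the packing, with $\zeta_\cL(z)=\sum_k\rho_k^z$ convergent for large $\Re z$. The $k$-th component has the metric $\rho_k^2(dt^2+a(t)^2d\sigma^2)$, so the total heat trace is $F(\tau)=\sum_kf(\tau/\rho_k)$. We write $\tilde f(z)=\int_0^\infty f(\tau)\tau^{z-1}d\tau$, and similarly $\tilde F$.

\begin{thm}\label{packing}
Suppose that $\zeta_\cL$ extends meromorphically to $\C$ with simple poles $\sigma$, none of which is an integer $\le4$.
\begin{enumerate}
\item The function $\tilde F(z)\tau^{-z}$ extends meromorphically with simple poles, and its residues are the terms of
\begin{equation}\label{fractal}
\sum_{M\ge0}\zeta_\cL(4-2M)\,b_M\,\tau^{2M-4}+\sum_\sigma\tilde f(\sigma)\,(\Res_\sigma\zeta_\cL)\,\tau^{-\sigma}.
\end{equation}
\item Let $\gamma>0$ be a non-integer. Suppose that $|\zeta_\cL(z)|\le C(1+|z|)^C$ on the line $\Re z=-\gamma$ and on the half-lines $\Re z\geq-\gamma$, $\Im z=\pm Y_n$, for some sequence $Y_n\to\infty$. Then $F(\tau)$ differs by $O(\tau^\gamma)$ from the sum of the terms of \eqref{fractal} with $2M-4<\gamma$ and $\Re\sigma>-\gamma$. The sum over $\sigma$ is the limit of the sums over $|\Im\sigma|<Y_n$.
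\end{enumerate}
\end{thm}

\begin{proof}
The function $f$ and its derivatives decay rapidly at infinity. Subtracting terms of its expansion on $(0,1)$ continues $\tilde f$ to $\C$, with simple poles of residue $b_M$ at $4-2M$. It also shows that $\tilde f$ is bounded in each vertical strip for $|\Im z|\ge1$. Termwise integration gives $\tilde F=\zeta_\cL\tilde f$ for large $\Re z$, which proves (1).

The same bound applies to $z^N\tilde f(z)$, the transform of $(-\tau\partial_\tau)^Nf$. So $\tilde f$ decays rapidly in vertical strips. For (2), move the contour in the Mellin inversion formula for $F$ to $\Re z=-\gamma$, using rectangles of height $2Y_n$. The horizontal sides contribute $o(1)$ and the left side contributes $O(\tau^\gamma)$.
\end{proof}

\subsection{The role of the growth condition}

Part (1) is what the proof of \cite[Theorem~6.2]{FKM} establishes. Conditions like the one in (2) are standard \cite{FGD,EZ}, but none is stated in \cite{FKM}. The following example shows that the condition cannot simply be omitted.

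\begin{ex}
Let $\delta=7/2$, let $N(u)=\int_0^u(2e^{\delta r}+\cos r^2)\,dr$, and put $\rho_k=e^{-N^{-1}(k)}$ for $k\geq1$. All derivatives of $e^{\delta u}/N'(u)$ are bounded for $u\ge0$. So the $m$-th derivative of $w\mapsto e^{-zN^{-1}(w)}$ at $w=N(u)$ is $O((1+|z|)^me^{-(\Re z+m\delta)u})$. The Euler--Maclaurin formula then gives
\[
\zeta_\cL(z)=\frac2{z-\delta}+E(z)+E_0(z),\qquad E(z)=\int_0^\infty e^{-zu}\cos(u^2)\,du,
\]
where $E_0$ is entire and of polynomial growth in vertical strips. Write the cosine in terms of $e^{\pm iu^2}$ and rotate the contours by $\pm\pi/4$. This shows that $E$ is entire and that $E(z)+E(-z)=\sqrt\pi\cos((z^2+\pi)/4)$. Thus $\delta$ is the only pole of $\zeta_\cL$, and $|\zeta_\cL(-3+i\eta)|\asymp e^{3|\eta|/2}$ as $|\eta|\to\infty$.

For $S^4$ we have $\tilde f(z)=\frac23\Gamma(z/2)(\zeta(z-3)-\zeta(z-1))$, by \cite[\S 2]{CC}. Stirling's formula and the functional equation give $|\tilde f(-3+i\eta)|\asymp|\eta|^{9/2}e^{-\pi|\eta|/4}$. Hence $\tilde F$ is unbounded on $\Re z=-3$. If \eqref{fractal} were an asymptotic expansion, $F$ would be a finite sum of powers plus $O(\tau^4)$, and $\tilde F$ would be bounded on that line. So it is not an asymptotic expansion.
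\end{ex}

The example concerns general sequences of radii. We do not decide whether Apollonian packings satisfy either the continuation hypothesis or the growth condition.

\end{document}
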